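# HILBERT MODULAR FORMS MOD P: VANISHING AND LIFTING IN THE MINIMAL CONE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coherent cohomology of Hilbert modular varieties in characteristic $p$ in non-parallel weight, for every totally real field and every prime $p$, ramified or not. We prove that the higher cohomology of the sheaf of cusp forms vanishes throughout an explicit translate of the cone of minimal weights, and hence that all cusp forms of these weights lift to characteristic zero. The translate does not depend on the level or on the degree of the field. It cannot be replaced by the cone itself, and the order of magnitude of the shift is optimal. We deduce a Borel–Weil–Bott theorem for non-holomorphic weights. We also show that for $p\ge7$ every cusp form mod $p$ lifts in a weight exceeding its filtration by $p-1$.

*2020 Mathematics Subject Classification.* 11F41, 11F33, 14G35, 14F17.
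*Key words:* Hilbert modular forms, partial Hasse invariants, filtration, vanishing theorems.

## 1 Introduction.

Katz proved that elliptic modular forms mod $p$ of weight at least $2$ lift to characteristic zero [Ka, Thm. 1.7.1]. This is what makes the geometric theory of the filtration applicable to classical forms. For Hilbert modular forms, Andreatta and Goren [AnGo, §11] lift a cusp form after multiplying it by an unspecified power of the Hasse invariant, and the weight is lost in the process. Our aims are:

(i) to find the weights, parallel or not, in which all cusp forms lift, with no hypothesis on the field or on $p$;

(ii) to treat the weights whose cohomology lies in positive degree;

(iii) to describe forms mod $p$ of arbitrary weight, and their filtration, in terms of forms in characteristic zero.

Explicit vanishing theorems are due to Lan and Suh [LaSu1], [LaSu2] for weights close to parallel, and to S. Yang [YaS, Thm. 4.8] for more general weights. They rest on the decomposition theorem of Deligne and Illusie [DeIl], and they require $p$ to be unramified. At ramified primes, lifting has been obtained from Serre's vanishing theorem, with ineffective bounds that depend on the level; see [AnGo, §11], [DiWi, Lemma 2.2] and [ReXi, §4].

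We work entirely in characteristic $p$ and do not decompose the de Rham complex. The geometry we use is that of Pappas–Rapoport [PaRa] and Reduzzi–Xiao [ReXi]. The induction along Frobenius goes back to Raynaud [DeIl], and we twist it by boundary divisors as in Esnault–Viehweg [EsVi] and Hara [Ha]. The use of line bundles of degree $-1$ on a $\mathbf P^1$-bundle is Demazure's [Dem]; such bundles enter the theory of filtrations in Diamond–Kassaei [DiKa]. Alexandre [Al] also derives vanishing results from one another, on Siegel varieties. For unramified $p$ the positivity statement 4.1 is due to D. Yang [YaD], following a conjecture of Tian and Xiao [TiXi]. We give a different proof, valid for all $p$.

Here are the results. Let $L$ be totally real of degree $g>1$ and let $\Sigma$ be its set of $p$-adic embeddings. The embeddings above a given prime are ordered cyclically. Each $j\in\Sigma$ carries an integer $n_j\in\{1,p\}$ and a partial Hasse invariant of weight $n_j\chi_{j-1}-\chi_j$; see 2.2. For a weight $k=\sum k_j\chi_j$ put
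$$\rho_j(k)=n_jk_j-k_{j-1}.$$
The *minimal cone* is defined by $\rho_j\ge0$ for all $j$. Diamond and Kassaei [DiKa] proved that it contains the filtration of every non-zero form, answering a question in [AnGo]. We call $k$ *deep* if it lies in the minimal cone and
$$\rho_j(k)\ge5p\quad\text{whenever } n_j=p .$$
Let $X$ be the special fibre of a toroidal compactification of the splitting model, of level prime to $p$, and let $D$ be its boundary.

* **If $k$ is deep, then $H^i(X,\omega^k(-D))=0$ for all $i>0$, and every cusp form of weight $k$ lifts to characteristic zero.** See 6.2 and 8.1.

* If $n_j(|k_j-1|-7)\ge4|k_{j-1}-1|$ for all $j$, the interior cohomology of $\omega^k$ is concentrated in the degree $\#\{j:k_j\le0\}$, as in characteristic zero. See 7.1.

* Let $p\ge7$. If $f$ is a cusp form of any weight in the minimal cone and $h$ is the Hasse invariant, then $hf$ lifts. For $p=5,3,2$ the same holds with $h^2,h^4,h^{10}$. Thus the $q$-expansion of every cusp form mod $p$ lifts in an explicit weight close to its filtration. See 8.2, and also 8.3.

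* For $p$ odd, every cuspidal eigensystem mod $p$ of deep paritious weight comes from a characteristic zero eigenform of the same weight. This is the implication from geometric to algebraic modularity conjectured by Diamond and Sasaki [DiSa], for these weights. It needs no condition on the Galois representation or on the ramification of $p$. See 8.4.

* Suppose $p\ge5$ and some prime above $p$ has local degree at least $3$. Then there are non-liftable cusp forms of arbitrarily large weight in the minimal cone. Indeed $5p$ cannot be replaced by any integer $t\le(p-5)/4$, even if finitely many weights are excluded. See 9.1.

Two examples may help. If $p$ is inert, $k$ is deep when $pk_j-k_{j-1}\ge5p$ for all $j\in\mathbf Z/g$. If $p$ is totally ramified, $k$ is deep when
$$k_1\le k_2\le\dots\le k_g\le p(k_1-5).$$

We do not decide which weights in the remaining strips along the walls have the lifting property. In particular we do not prove the Diamond–Sasaki conjecture in full.

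**Contents.**

1. Introduction.
2. Notations.
3. The splitting model and its partial Hasse invariants.
4. Positivity of the minimal cone.
5. Three ways to change the weight.
6. The vanishing theorem.
7. Cohomology in the other chambers.
8. Applications to lifting and to filtrations.
9. Forms that do not lift.

## 2 Notations.

**2.1 Definition.** Let $p$ be a prime and $N\ge4$ an integer prime to $p$. Let

* $O$ be the ring of integers of a finite extension of $W(\overline{\mathbf F}_p)[1/p]$ containing the conjugates of $L$, and $\mathbf F=\overline{\mathbf F}_p$ its residue field;
* $\Sigma$ be the set of embeddings $O_L\to O$;
* $e_{\mathfrak P}$, $f_{\mathfrak P}$ and $\pi_{\mathfrak P}$ be the ramification index, the residue degree and a uniformizer of a prime $\mathfrak P\mid p$ of $L$, and $\Sigma_{\mathfrak P}$ the set of embeddings inducing $\mathfrak P$.

We drop the index $\mathfrak P$ when it is clear.

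**2.2 Blocks and weights.** A *block* is the set of the $e$ embeddings in $\Sigma_{\mathfrak P}$ that induce a given embedding $\tau\colon O_L/\mathfrak P\to\mathbf F$. Order each block arbitrarily, and place the block of $\tau^p$ after that of $\tau$. This orders $\Sigma_{\mathfrak P}$ cyclically, and we write $j\pm1$ for the neighbours of $j$.

We call $j$ *initial* if it is the first element of its block, and *inner* otherwise. Put $n_j=p$ in the first case and $n_j=1$ in the second.

A *weight* is an element $k=\sum k_j\chi_j$ of $\mathbf Z^\Sigma$. An integer stands for the corresponding parallel weight. Put
$$\psi_j=n_j\chi_{j-1}-\chi_j,\qquad\rho_j(k)=n_jk_j-k_{j-1}.$$
The weight $k$ is *deep* if $\rho_j(k)\ge0$ for $j$ inner and $\rho_j(k)\ge5p$ for $j$ initial.

## 3 The splitting model and its partial Hasse invariants.

This section collects the geometry we need. Apart from the logarithmic poles in 3.4, it can be found in [ReXi, §§2–3] and [DiKa, §§3–4].

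**3.1 The moduli scheme.** Consider the Deligne–Pappas scheme [DePa] of polarized abelian schemes $A$ with real multiplication by $O_L$ and full level $N$ structure. Its *splitting model* classifies, in addition, a filtration by $O_L$-stable subbundles
$$0=\mathcal F^0_\tau\subset\mathcal F^1_\tau\subset\dots\subset\mathcal F^e_\tau=\omega_{A,\tau}$$
for each block $\tau$. If $j$ is the $t$-th element of the block, $\omega_j=\mathcal F^t_\tau/\mathcal F^{t-1}_\tau$ is required to be a line bundle on which $O_L$ acts through $j$.

The splitting model is smooth over $O$ of relative dimension $g$ [ReXi, Thm. 2.9]. It is projective over the Deligne–Pappas scheme and isomorphic to it over the Rapoport locus.

Let $\overline{\mathfrak M}$ be a smooth projective toroidal compactification of one of its connected components, whose boundary $D$ has simple normal crossings [Ra], [ReXi, §2]. The $\omega_j$ extend by means of the semi-abelian scheme. Write
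$$X=\overline{\mathfrak M}\otimes\mathbf F,\qquad X^\circ=X\setminus D,\qquad\omega^k=\bigotimes_j\omega_j^{k_j}.$$
For an $O$-algebra $B$, the module of *cusp forms* of weight $k$ is
$$S_k(B)=H^0(\overline{\mathfrak M}_B,\omega^k(-D)).$$

**3.2 Remark.** Our component is a Galois cover of the moduli scheme of level $\mu_N$, with group $O_L/N$. This group has order prime to $p$. So the lifting theorems below hold also at the level $\mu_N$ used in [AnGo], by taking invariants.

**3.3 The bundles $H_j$.** Let $j$ be the $t$-th element of the block $\tau$. On $X^\circ$ put
$$H_j=\pi^{-1}\mathcal F_\tau^{t-1}/\mathcal F_\tau^{t-1},$$
where the preimage is taken in $H^1_{\rm dR}(A)_\tau$. This is a vector bundle of rank $2$ with trivial determinant [DiKa, Lemma 3.1], and it contains $\omega_j$ as a subbundle.

It also surjects onto $\omega_{j-1}^{n_j}$. For $j$ inner the map is multiplication by $\pi$. For $j$ initial it is division by $\pi^{e-1}$ followed by Verschiebung. Hence there are exact sequences
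$$0\to\omega_j\to H_j\to\omega_j^{-1}\to0,\qquad0\to\omega_{j-1}^{-n_j}\to H_j\to\omega_{j-1}^{n_j}\to0.\tag{3.3.1}$$

The composite $h_j\colon\omega_j\to\omega_{j-1}^{n_j}$ is the *partial Hasse invariant*, of weight $\psi_j$. It extends to $X$ and is an isomorphism near $D$. There it splits $H_j$ as $\omega_j\oplus\omega_j^{-1}$, and we use this splitting to extend $H_j$ and (3.3.1) to $X$.

Let $Z_j$ be the divisor of $h_j$. It does not meet $D$. For $j$ inner it is the locus where
$$\mathcal F^t_\tau=\pi^{-1}\mathcal F^{t-2}_\tau .\tag{3.3.2}$$

**3.4 Lemma.** *The canonical bundle of $X$ is $\omega^2(-D)$. The divisor $\Delta=D+\sum_{j\ \mathrm{inner}}Z_j$ has simple normal crossings. The bundle $\Omega^a_X(\log\Delta)$ is filtered by line bundles $\omega^\nu$ with all $\nu_j\ge0$ and $\sum\nu_j=2a$.*

*Proof:* Order $\Sigma$ totally by listing the blocks one after another. By the proof of [ReXi, Thm. 2.9], a tangent vector to $X^\circ$ at $A$ is a lifting of the filtrations to $H^1_{\rm dR}(A)\otimes\mathbf F[\epsilon]$. Let $\mathrm{Fil}_j\subset\Omega^1_{X^\circ}$ be the annihilator of the vectors along which the steps of index $\le j$ are constant. Its $j$-th graded piece is dual to $\mathcal Hom(\omega_j,H_j/\omega_j)$, so it is $\omega_j^2$.

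On the Rapoport locus, the Kodaira–Spencer map identifies $\Omega^1$ with $\omega_A\otimes_{O_L}\omega_A$, and in each block the filtration is given by the kernels of the powers of $\pi$. This identification extends to $\Omega^1_X(\log D)$. So the filtration extends too, with the same graded pieces. This gives the canonical bundle.

Let $j$ be inner and let $z_j$ be a local equation of $Z_j$. Consider a vector at a point of $Z_j$ along which the steps of index $<j$ are constant. By (3.3.2), it is tangent to $Z_j$ if and only if the $j$-th step is constant as well. Hence $dz_j\equiv\beta_j\pmod{z_j}$, where $\beta_j$ is a local section of $\mathrm{Fil}_j$ that generates the $j$-th graded piece.

So the $dz_j$ are independent, and $\Delta$ has simple normal crossings. Moreover $\Omega^1_X(\log\Delta)$ is obtained from $\Omega^1_X(\log D)$ by adjoining the $\beta_j/z_j$. It is therefore filtered by the bundles $\omega_j^2$ for $j$ initial and $\omega_j^2(Z_j)=\omega_{j-1}\otimes\omega_j$ for $j$ inner. Take exterior powers. ∎

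## 4 Positivity of the minimal cone.

We prove that the weights of the minimal cone are nef. The reason is that, over a complete curve, the degree of a lattice in the Dieudonné isocrystal gives a convex function on a tree, and Frobenius rescales this function.

**4.1 Proposition.** *If $\rho_j(k)\ge0$ for all $j$, then $\omega^k$ is nef on $X$.*

*Proof:* Let $C\to X$ be a morphism from a smooth projective connected curve. Fix $\mathfrak P$ and put $n=ef$. Index $\Sigma_{\mathfrak P}$ periodically by $\mathbf Z$, so that the $b$-th block consists of $be+1,\dots,be+e$. For $j$ in this block put
$$r_j=p^b,\qquad x_j=\deg(\omega_j|_C)/r_j,\qquad\delta_j=\sum_{i>j}x_i .$$
The series converges because $x_{j+n}=p^{-f}x_j$. We have $\delta_{j+n}=p^{-f}\delta_j$ and $r_j=n_jr_{j-1}$. Summation by parts gives
$$\sum_{j=1}^nk_j\deg(\omega_j|_C)=\sum_{j=1}^nr_{j-1}\,\rho_j(k)\,\delta_{j-1}.$$
It is therefore enough to prove that $\delta_j\ge0$ for all $j$.

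Suppose that $C$ meets $D$. Then no $h_j$ vanishes identically on $C$, so $x_{j-1}\ge x_j$ for all $j$. Since $x_j\to0$ as $j\to+\infty$, all the $x_j$ are non-negative and we are done.

Suppose now that $C$ maps to $X^\circ$. Replace $C$ by its perfection. Degrees then lie in $\mathbf Z[1/p]$, and pull-back by Frobenius multiplies them by $p$.

Let $\mathcal D=\bigoplus_{b\in\mathbf Z/f}\mathcal D_b$ be the $\mathfrak P$-part of the first crystalline cohomology of $A$ over $W(\mathcal O_C)$. It is locally free and reduces modulo $p$ to de Rham cohomology. Frobenius is a semilinear bijection $F\colon\mathcal D_{b-1}[1/p]\to\mathcal D_b[1/p]$, which carries the preimage in $\mathcal D_{b-1}$ of $\omega_{A,b-1}$ onto $p\mathcal D_b$; see [BBM].

For $0\le t\le e$, let $\Lambda_{be+t}\subset\mathcal D_0[1/p]$ be the image under $F^{-b}$ of the preimage of $\mathcal F_b^t$ in $\mathcal D_b$. The two resulting definitions of $\Lambda_{be}$ agree, by what we just recalled. We obtain an increasing chain of sheaves. By (3.3.1), the quotients
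$$\Lambda_j/\Lambda_{j-1}\quad\text{and}\quad\pi^{-1}\Lambda_{j-1}/\Lambda_j\tag{4.1.1}$$
are line bundles on $C$ of degrees $x_j$ and $-x_j$.

At the generic point of $C$, the $\Lambda_j$ are lattices in a plane over a discretely valued field. Each sheaf $\pi^a\Lambda_j$ is determined by its generic lattice, because $\mathcal D_0[1/p]/\pi^a\Lambda_j$ is filtered by locally free $\mathcal O_C$-modules.

The homothety classes $v_j$ of these lattices form a walk in the Bruhat–Tits tree. Let $\mathcal T$ be the subtree it traces. For adjacent vertices $v,v'$ of $\mathcal T$, choose representing sheaves with $\Lambda\subset\Lambda'\subset\pi^{-1}\Lambda$, and put $d(v,v')=\deg(\Lambda'/\Lambda)$. By (4.1.1), $d$ is antisymmetric. Since $\mathcal T$ is a tree, there is a function $\delta$ on its vertices with
$$d(v,v')=\delta(v)-\delta(v'),\qquad\delta(v_0)=\delta_0.$$
Then $\delta(v_j)=\delta_j$ for all $j$.

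Let $v',v''$ be distinct neighbours of $v$. The map
$$\Lambda'/\Lambda\oplus\Lambda''/\Lambda\longrightarrow\pi^{-1}\Lambda/\Lambda$$
is generically bijective, and its target has degree $0$. Hence $2\delta(v)\le\delta(v')+\delta(v'')$. In other words, $\delta$ is convex along geodesics.

The automorphism $\varphi=F^{-2f}$ of $\mathcal T$ sends $v_j$ to $v_{j+2n}$. It has no inversions, and $\delta\circ\varphi=p^{-2f}\delta$.

Assume that $\delta$ takes a negative value. By convexity, the vertices where $\delta<0$ form a subtree, on which $\varphi$ acts as an automorphism. So $\varphi$ either fixes one of its vertices or translates a doubly infinite geodesic in it [Se, I.6.4]. At a fixed vertex we would have $\delta=0$. On a doubly infinite geodesic, a convex function that is bounded above is constant, and the constant would again be $0$. Both cases are impossible. ∎

**4.2 Corollary.** *There are an integer $R\ge0$ and an effective divisor $E$ supported on $D$ such that*
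$$H^i(X,\omega^{\lambda+2}(-D-E))=0\qquad(i>0)$$
*whenever $\rho_j(\lambda)\ge R$ for all $j$.*

*Proof:* Consider the morphism from $X$ to the minimal compactification of the Deligne–Pappas scheme. A power of $\omega^1$ is the pull-back of an ample bundle [Ch, Thm. 4.3].

Away from the cusps, some $\omega^{\lambda_1}$ is relatively ample [ReXi, Lemma 2.7]. Near the cusps, $\mathcal O(-D')$ is relatively ample for some effective $D'$ supported on $D$, because the cone decomposition is projective; cf. [FaCh, V.5.8]. Thus $\mathcal A=\omega^{a+\lambda_1}(-bD')$ is ample for $a\gg b\gg0$.

Fujita's theorem [Fu], which holds in any characteristic, gives an $m$ such that $\omega^2(-D)\otimes\mathcal A^m\otimes\mathcal N$ has no higher cohomology for every nef line bundle $\mathcal N$. Write $\mathcal A^m=\omega^{\lambda_0}(-E)$, choose $R\ge0$ at least as large as every $\rho_j(\lambda_0)$, and apply 4.1 to $\lambda-\lambda_0$. ∎

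The data $R$ and $E$ are ineffective. They will not appear in the final result.

## 5 Three ways to change the weight.

For a weight $\lambda$ and a divisor $G$ supported on $D$, write
$$\mathbf H^i(\lambda,G)=H^i(X,\omega^{\lambda+2}(-D-G)).$$
By 3.4 this is dual to $H^{g-i}(X,\omega^{-\lambda}(G))$. Each of the following lemmas produces a non-zero group from a given one.

**5.1 Lemma.** *Let $j$ be inner and suppose that $\lambda_{j-1}=\lambda_j+1$. Let $\lambda'$ be obtained by exchanging these two entries. Then $\mathbf H^i(\lambda',G)\cong\mathbf H^i(\lambda,G)$ for all $i$.*

*Proof:* We have $\lambda'=\lambda-\psi_j$. So multiplication by $h_j$ maps one line bundle into the other, with cokernel $\omega^{\lambda+2}|_{Z_j}$.

By (3.3.2), forgetting $\mathcal F^{t-1}_\tau$ exhibits $Z_j$ as the $\mathbf P^1$-bundle of lines in $\mathcal F^t_\tau/\mathcal F^{t-2}_\tau$. On a fibre, $\omega_{j-1}$ has degree $-1$, $\omega_j$ has degree $1$, and the other $\omega_l$ are trivial. The cokernel therefore has degree $-1$ on the fibres, and so has no cohomology. ∎

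**5.2 Lemma.** *Suppose that $\mathbf H^i(\lambda,G)\ne0$. Let $j\in\Sigma$ and $n=n_{j+1}$. Then:*

1. *one of the three groups $\mathbf H^i(\lambda-n\chi_j\pm\chi_{j+1},G)$, $\mathbf H^{i+1}(\lambda-2n\chi_j,G)$ is non-zero;*
2. *one of the three groups $\mathbf H^i(\lambda+n\chi_j\pm\chi_{j+1},G)$, $\mathbf H^{i-1}(\lambda+2n\chi_j,G)$ is non-zero.*

*Proof:* The second sequence in (3.3.1) gives exact sequences
$$0\to\omega^{\lambda-2n\chi_j}\to H_{j+1}\otimes\omega^{\lambda-n\chi_j}\to\omega^\lambda\to0,$$
$$0\to\omega^\lambda\to H_{j+1}\otimes\omega^{\lambda+n\chi_j}\to\omega^{\lambda+2n\chi_j}\to0.$$
Twist by $\omega^2(-D-G)$ and take cohomology. Then filter $H_{j+1}$ by the first sequence in (3.3.1). ∎

**5.3 Lemma.** *Suppose that $\mathbf H^i(\lambda,G)\ne0$. Let $T$ be a set of inner embeddings, put $\psi_T=\sum_{j\in T}\psi_j$, and let $0\le G_0\le(p-1)D$. Then there are an integer $a\ge0$ and a weight $\nu$ with $\sum|\nu_j|=2a$ such that one of the following groups is non-zero:*
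$$\mathbf H^{i+a+1}(\lambda-\nu,\,G),\qquad\mathbf H^{i+a}(p\lambda-\psi_T-\nu,\ pG+G_0).$$

*Proof:* Put $M=\omega^{-\lambda}(G)$ and $l=g-i$, so that $H^l(X,M)\ne0$. Put $B=G_0+\sum_{j\in T}Z_j$. Since $0\le B\le(p-1)\Delta$, the inclusion
$$\Omega_X^\bullet(\log\Delta)\subset\Omega_X^\bullet(\log\Delta)(B)$$
is a quasi-isomorphism [Ha, Lemma 3.3].

Let $\mathrm{Fr}$ be the absolute Frobenius of $X$, and consider the complex
$$\mathcal C=M\otimes\mathrm{Fr}_*\bigl(\Omega_X^\bullet(\log\Delta)(B)\bigr).$$
By the Cartier isomorphism, its $a$-th cohomology sheaf is $M\otimes\Omega^a_X(\log\Delta)$.

Suppose that $H^l(X,\mathcal C)=0$. Then, in the spectral sequence of the cohomology sheaves, $H^l(X,M)$ is the target of a non-zero differential. So for some $a\ge1$,
$$H^{l-a-1}(X,M\otimes\Omega_X^a(\log\Delta))\ne0.$$

Suppose that $H^l(X,\mathcal C)\ne0$. Then the spectral sequence of the terms of $\mathcal C$ shows that for some $a\ge0$,
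$$H^{l-a}(X,M^p(B)\otimes\Omega_X^a(\log\Delta))\ne0.$$
Here $M^p(B)=\omega^{-(p\lambda-\psi_T)}(pG+G_0)$.

In both cases, apply 3.4 and Serre duality. ∎

## 6 The vanishing theorem.

The second group in 5.3 has a larger weight than the one we start from. The first has a smaller weight, but a higher degree. To deal with both we prove a stronger statement, in which the weight may be perturbed at the price of half a degree for each unit of perturbation. Lemmas 5.1 and 5.2 respect this rate, and they serve to keep the perturbation bounded.

**6.1 Definition.** For a weight $\eta$ put
$$\|\eta\|=\sum_{j\in\Sigma}\operatorname{dist}\bigl(\eta_j,\ [0,\,2n_{j+1}-2]\bigr).$$
Note that $\|\eta+\nu\|\le\|\eta\|+\sum|\nu_j|$. We call $\eta$ *reduced* if $-1\le\eta_j\le2n_{j+1}-2$ for all $j$. If $\eta$ is reduced, then
$$\rho_j(\eta)\ge-(3n_j-2)\ge-(3p-2).\tag{6.1.1}$$

**6.2 Theorem.** *Let $k$ be deep and let $\eta$ be any weight. Then*
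$$H^i(X,\omega^{k+\eta}(-D))=0\qquad\text{whenever }\ 2i>\|\eta\|.$$
*In particular $H^i(X,\omega^k(-D))=0$ for all $i>0$.*

The proof occupies the rest of this section.

**6.3 States.** Let $R$ and $E$ be as in 4.2. We consider pairs $(\kappa,G)$ of the following two types.

* *Type I:* $G=0$, $\rho_j(\kappa)\ge0$ for $j$ inner, and $\rho_j(\kappa)\ge3p+2$ for $j$ initial. Equivalently, $G=0$ and $\kappa+2$ is deep.
* *Type $\mathrm{II}_s$*, for an integer $s\ge0$: $G=\lfloor E/p^s\rfloor$, and $\rho_j(\kappa)\ge3p+2+R/p^s$ for all $j$.

A *state* is a quadruple $(\kappa,G,\eta,i)$ such that $(\kappa,G)$ is of one of these types and $\mathbf H^i(\kappa+\eta,G)\ne0$. Its *excess* is $2i-\|\eta\|$.

The theorem will follow once we show that no state has positive excess. Assume the contrary. The excess is an integer not exceeding $2g$, so it has a maximum $x>0$. We call a state of excess $x$ *extremal*, and we use the same word for its pair $(\kappa,G)$.

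**6.4 Lemma.** *Every extremal pair $(\kappa,G)$ belongs to an extremal state in which $\eta$ is reduced and $\rho_j(\kappa+\eta)\ge0$ for all inner $j$.*

*Proof:* If $j$ is the $t$-th element of a block of size $e$, put $c_j=2e-t$. Then $n_{j+1}c_j>c_{j+1}>0$ for all $j$. Among the extremal states with the given pair, choose one for which
$$\Bigl(\|\eta\|,\ \sum_jc_j|\eta_j|\Bigr)\tag{6.4.1}$$
is lexicographically minimal. We claim that $\eta$ is reduced. Fix $j$ and put $n=n_{j+1}$.

Suppose that $\eta_j\ge2n-1$, and apply 5.2(1). There are two outcomes.

* We get a state with $\eta'=\eta-2n\chi_j$ in degree $i+1$. The $j$-th distance in 6.1 was at least $1$, and $\eta'_j\ge-1$. So $\|\eta'\|\le\|\eta\|$, and the excess is greater than $x$.
* We get a state with $\eta'=\eta-n\chi_j\pm\chi_{j+1}$ in degree $i$. Subtracting $n\chi_j$ lowers $\|\eta\|$ by at least $1$ and lowers $|\eta_j|$ by $n$. So $\|\eta'\|\le\|\eta\|$, and the second entry of (6.4.1) decreases.

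Both outcomes contradict our choices.

Suppose that $\eta_j\le-2$, and apply 5.2(2). Again there are two outcomes.

* We get a state with $\eta'=\eta+2n\chi_j$ in degree $i-1$. Since $\eta'_j\le2n-2$, we have $\|\eta'\|\le\|\eta\|-2$. The excess is at least $x$, and (6.4.1) decreases.
* We get a state with $\eta'=\eta+n\chi_j\pm\chi_{j+1}$ in degree $i$. If $n=p$, adding $n\chi_j$ lowers $\|\eta\|$ by at least $2$, so the excess is greater than $x$. If $n=1$, then $\|\eta'\|\le\|\eta\|$ and the second entry of (6.4.1) decreases.

These are contradictions too. So $\eta$ is reduced.

Now let $j$ be inner with $\rho_j(\kappa+\eta)<0$. We have $\kappa_{j-1}\le\kappa_j$, $\eta_{j-1}\le0$ and $\eta_j\ge-1$, so all three are equalities. By 5.1 we may replace $(\eta_{j-1},\eta_j)=(0,-1)$ by $(-1,0)$. This changes neither $\|\eta\|$ nor $i$, and $\eta$ stays reduced. Each such step moves an entry $-1$ towards the beginning of its block, so the process stops. ∎

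**6.5 Lemma.** *Let $(\kappa,G,\eta,i)$ be an extremal state, and let $T$ and $G_0$ be as in 5.3. Suppose that*
$$(\kappa',G')=\bigl(p(\kappa+\eta)-\psi_T,\ pG+G_0\bigr)$$
*is of one of the types in 6.3. Then $\|\eta\|=0$ and $(\kappa',G')$ is extremal.*

*Proof:* Apply 5.3 to $\lambda=\kappa+\eta$. If the first group is non-zero, then $(\kappa,G,\eta-\nu,i+a+1)$ is a state. Its excess is at least $x+2(a+1)-2a>x$, which is impossible.

So the second group is non-zero, and $(\kappa',G',-\nu,i+a)$ is a state. Its excess is at least $2i=x+\|\eta\|$. Both assertions follow from the maximality of $x$. ∎

**6.6 Lemma.** *No pair of type $\mathrm{II}_s$ is extremal.*

*Proof:* We use induction on $s$. Let $(\kappa,G)$ be an extremal pair of this type, and choose $\eta$ and $i$ by 6.4. Then $i>0$ because $x>0$. By (6.1.1),
$$\rho_j(\kappa+\eta)\ge4+R/p^s\qquad\text{for all }j.$$
For $s=0$ this contradicts 4.2.

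For $s>0$, take $T=\emptyset$ and $G_0=\lfloor E/p^{s-1}\rfloor-p\lfloor E/p^s\rfloor$. Since $4p\ge3p+2$, the pair $(\kappa',G')$ of 6.5 is of type $\mathrm{II}_{s-1}$. It is extremal by 6.5, against the induction hypothesis. ∎

**6.7 End of the proof of 6.2.** By 6.6 there is an extremal pair $(\kappa,0)$ of type I. Choose $\eta$ by 6.4 and put $\lambda=\kappa+\eta$.

By 6.4 and (6.1.1), $\rho_j(p\lambda)\ge0$ for $j$ inner and $\rho_j(p\lambda)\ge4p$ for $j$ initial. So $(p\lambda,0)$ is of type I. By 6.5 it is extremal, and $\|\eta\|=0$. Thus $0\le\eta_j\le2n_{j+1}-2$ for all $j$, and therefore
$$\rho_j(\lambda)\ge\rho_j(\kappa)\quad(j\text{ inner}),\qquad\rho_j(\lambda)\ge\rho_j(\kappa)-2p+2\quad(j\text{ initial}).\tag{6.7.1}$$

Suppose that $\rho_j(\lambda)=0$ for some inner $j$. Choose a maximal string $a,a+1,\dots,b$, with at least two elements and contained in one block, on which $\lambda$ is constant. Take $T=\{a+1,\dots,b\}$. Then
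$$\kappa'=p\lambda-\psi_T=p\lambda-\chi_a+\chi_b.$$
Passing from $p\lambda$ to $\kappa'$ lowers $\rho_a$ by $n_a$, lowers $\rho_{b+1}$ by $1$, raises $\rho_{a+1}$ and $\rho_b$, and makes no other change.

If $a$ or $b+1$ is inner, the corresponding $\rho(\lambda)$ is positive by maximality of the string, so $\rho(\kappa')\ge p-1>0$. For $j$ initial, (6.7.1) gives
$$\rho_j(\kappa')\ge p(p+4)-p-1\ge3p+2.$$
So $(\kappa',0)$ is of type I, and it is extremal by 6.5. It has fewer inner $j$ with $\rho_j=0$ than $\kappa$ has.

Repeating this, we reach an extremal pair $(\kappa,0)$ of type I with $\rho_j(\kappa)>0$ for all $j$. Now iterate the step $\kappa\mapsto p\lambda$. By (6.7.1), each step multiplies by at least $p$ the positive numbers $\rho_j$, for $j$ inner, and $\rho_j-2p$, for $j$ initial.

We arrive at an extremal pair $(\kappa,0)$ with $\rho_j(\kappa)\ge3p+3$ for all $j$. This pair is of type $\mathrm{II}_s$ as soon as $p^s$ exceeds $R$ and the coefficients of $E$. This contradicts 6.6. ∎

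## 7 Cohomology in the other chambers.

**7.1 Theorem.** *Let $k$ be a weight, and put $w_j=|k_j-1|$ and $J=\{j:k_j\le0\}$. Assume that*
$$n_j(w_j-7)\ge4w_{j-1}\qquad\text{for all }j.$$
*Then*
$$H^i(X,\omega^k(-D))=0\ \text{ for }i>|J|,\qquad H^i(X,\omega^k)=0\ \text{ for }i<|J|.$$
*Consequently $H^{|J|}(\overline{\mathfrak M},\omega^k)$ is a free $O$-module, and every class in $H^{|J|}(X,\omega^k(-D))$ lifts to $\overline{\mathfrak M}$.*

*Proof:* The hypothesis is invariant under $k\mapsto2-k$, which replaces $J$ by its complement. By Serre duality it is enough to prove the first vanishing. The last two assertions then follow from the long exact sequence for multiplication by a uniformizer of $O$.

Put $a_j=\lceil2w_j/n_{j+1}\rceil$, so that $1\le a_j\le w_{j+1}$. Write $Q=\omega_j^{n_{j+1}}$ and $H=H_{j+1}$. By (3.3.1), the kernel of $\mathrm{Sym}^aH\to Q^a$ is $\mathrm{Sym}^{a-1}H\otimes Q^{-1}$. Dualizing, we obtain
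$$0\to\mathcal O_X\to(\mathrm{Sym}^{a_j}H)^\vee\otimes Q^{a_j}\to(\mathrm{Sym}^{a_j-1}H)^\vee\otimes Q^{a_j+1}\to0.$$
Both dual symmetric powers are filtered by bundles $\omega_{j+1}^s$ with $|s|\le a_j$.

Tensor these resolutions over $j\in J$. We get a right resolution of $\omega^k$ of length $|J|$, whose terms are filtered by bundles $\omega^{k'}$ with
$$1+w_j-a_{j-1}\ \le\ k'_j\ \le\ w_j+2n_{j+1}+a_{j-1}\ \le\ 2w_j+2n_{j+1}$$
for all $j$. Since $n_ja_{j-1}<2w_{j-1}+n_j$, it follows that
$$\rho_j(k')>n_jw_j-4w_{j-1}-2n_j\ge5n_j.$$
So every $k'$ is deep, and we conclude by 6.2. ∎

**7.2 Examples.** Let $p\ge5$ be unramified. If all the $w_j$ equal $w$, the hypothesis reads $w\ge7p/(p-4)$. So the theorem applies to all $2^g$ weights with entries $1\pm w$, however large $g$ is compared with $p$. In general, the hypothesis can be met exactly when $p>4^{e_{\mathfrak P}}$ for all $\mathfrak P$.

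## 8 Applications to lifting and to filtrations.

**8.1 Theorem.** *If $k$ is deep, then $S_k(O)\otimes_OB\to S_k(B)$ is an isomorphism for every $O$-algebra $B$.*

*Proof:* The complex $R\Gamma(\overline{\mathfrak M},\omega^k(-D))$ is perfect and commutes with derived base change. By 6.2 its reduction to $\mathbf F$ has cohomology only in degree $0$. So it is a free $O$-module placed in degree $0$. ∎

Let $f\ne0$ be a cusp form over $\mathbf F$ of any weight. Write $f=f_0\prod h_j^{b_j}$, where $f_0$ is divisible by no $h_j$. The weight $\Phi(f)$ of $f_0$ is the *filtration* of $f$. By the main result of [DiKa], it lies in the minimal cone. The form $f_0$ is cuspidal, and it has the same $q$-expansions as $f$ up to non-zero constants. Let $h$ denote the Hasse invariant, of parallel weight $p-1$.

**8.2 Corollary.** *Put $r=1$ for $p\ge7$, and $r=2,4,10$ for $p=5,3,2$ respectively. If $k$ lies in the minimal cone, every element of $h^rS_k(\mathbf F)$ lifts to $O$. In particular, the $q$-expansion of any cusp form $f\ne0$ over $\mathbf F$ is the reduction of the $q$-expansion of a cusp form over $O$ of weight $\Phi(f)+r(p-1)$.*

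*Proof:* Adding $r(p-1)$ to $k$ leaves $\rho_j$ unchanged for $j$ inner. It raises $\rho_j$ by $r(p-1)^2\ge5p$ for $j$ initial. Apply 8.1. ∎

Characteristic zero also determines which $q$-expansions occur in a given weight. The next statement includes weights with some $k_j=1$.

**8.3 Corollary.** *Let $k$ lie in the minimal cone, with $\rho_j(k)>0$ for all initial $j$. Let $P\ge5p$ be a power of $p$, and fix a cusp. Then $f\mapsto f^P$ is a bijection from $S_k(\mathbf F)$ onto the set of elements of $S_{Pk}(O)\otimes\mathbf F$ whose $q$-expansion at that cusp involves only exponents divisible by $P$.*

*Proof:* The weight $Pk$ is deep, so $S_{Pk}(O)\otimes\mathbf F=S_{Pk}(\mathbf F)$. Only surjectivity needs proof.

Let $f'$ have a $q$-expansion as stated, and let $s$ be a non-zero rational section of $\omega^k$. The function $f'/s^P$ is a $P$-th power in the fraction field of the completed local ring at a point above the cusp. That field is separable over $\mathbf F(X)$, so $f'/s^P$ is a $P$-th power in $\mathbf F(X)$. Thus $f'=f^P$ for a rational section $f$ of $\omega^k$. Since $X$ is normal and $f'$ is a cusp form, $f$ is regular and vanishes on $D$. ∎

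For the last application we use the Shimura variety of $\mathrm{GL}_2/L$, whose weights are pairs $(k,l)$; see [DiSa, §3] and [ReXi, §2]. Such a pair is *paritious* if $k_j+2l_j$ does not depend on $j$.

**8.4 Corollary.** *Let $p$ be odd, and let $(k,l)$ be paritious with $k$ deep. Every system of Hecke eigenvalues away from $Np$ that occurs in the cusp forms over $\mathbf F$ of weight $(k,l)$ and full level $N$ is the reduction of one that occurs in characteristic zero in the same weight and level.*

*Proof:* Let $U$ be the group of units of $O_L$ congruent to $1$ modulo $N$, and let $U^+$ be its totally positive subgroup. Each component of the Shimura variety is the quotient of a component as in 3.1 by the finite $2$-group $U^+/U^2$.

Its cusp forms of weight $(k,l)$ are the invariants in $S_k$ for an action of this group that depends on $l$. Since $p$ is odd, taking invariants commutes with base change. So these spaces commute with reduction, by 8.1. Apply the Deligne–Serre lemma [DeSe, Lemme 6.11]. ∎

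For paritious weights, this is what is needed to pass from geometric to algebraic modularity; see the introduction of [YaS].

## 9 Forms that do not lift.

One might hope that 8.1 holds for all large weights in the minimal cone. It does not.

**9.1 Proposition.** *Let $t\ge0$ be an integer with $4t+5\le p$. Suppose that $e_{\mathfrak P}f_{\mathfrak P}\ge3$ for some $\mathfrak P$. Then there are weights $k$ in the minimal cone, with $\min k_j$ arbitrarily large and with $\rho_j(k)\ge t$ for all initial $j$, such that $S_k(O)\to S_k(\mathbf F)$ is not surjective.*

*Proof:* We use Shimizu's formula [Sh]. If all $k_j\ge3$, then
$$\operatorname{rank}S_k(O)=c\prod_j(k_j-1)+c',\tag{9.1.1}$$
with $c>0$ and $c'$ independent of $k$. For weights of any parity, it follows from Kawamata–Viehweg vanishing and Riemann–Roch over $\mathbf C$. Indeed, over $\mathbf C$ each $\omega_j$ is nef, its first Chern class has square zero, and it is flat along $D$.

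Put $t_i=t$ for $i$ initial and $t_i=0$ for $i$ inner. Choose $j\in\Sigma_{\mathfrak P}$ such that $j+1$ is initial, and let $m$ be large. Set $k_{j+1}=m$, and define the other $ef-1$ entries above $\mathfrak P$, going backwards, by
$$k_{i-1}=n_ik_i-t_i.$$
Then $\rho_i(k)=t_i$ on $\Sigma_{\mathfrak P}$, except that $\rho_{j+2}(k)=(p^f-1)m+O(1)$. Set $k_i=m$ above the other primes. For large $m$, the weight $k$ satisfies the required inequalities.

Let $a=(p-1)/2$ and $k'=k-\psi_{j+1}-a\psi_j$. This changes only the three distinct entries $j-1$, $j$ and $j+1$. Put
$$M=pm,\qquad\alpha=t+\frac{t_j+1}{n_j},\qquad\beta=t+1,$$
so that $0<\alpha\le\beta$. The triple
$$\bigl((k_{j-1}-1)/n_j,\ \ k_j-1,\ \ p(k_{j+1}-1)\bigr)$$
equals $(M-\alpha,\,M-\beta,\,M-p)$. For $k'$ it equals $(M-\alpha-a,\,M-\beta-p+a,\,M)$. The product of the second triple minus the product of the first is
$$M\bigl[a(p-a)-a\alpha-(p-a)\beta\bigr]+p\alpha\beta.$$
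The bracket is at least $(p^2-1)/4-p(t+1)$, which is positive because $4(t+1)\le p-1$. By (9.1.1), $S_{k'}(O)$ has larger rank than $S_k(O)$.

Multiplication by $h_{j+1}h_j^a$ embeds $S_{k'}(\mathbf F)$ in $S_k(\mathbf F)$. Therefore
$$\dim S_k(\mathbf F)\ \ge\ \operatorname{rank}S_{k'}(O)\ >\ \operatorname{rank}S_k(O).\qquad\blacksquare$$

**9.2 Question.** By 9.1, the Diamond–Sasaki conjecture cannot be proved on the whole minimal cone by lifting forms. Near the walls one can only hope to lift systems of eigenvalues. *What is the least $t=t(p)$ such that, for every $L$, all cusp forms lift when the weight is large, lies in the minimal cone, and satisfies $\rho_j\ge t$ for all initial $j$?* For $p\ge5$ we have shown that $(p-5)/4<t(p)\le5p$.

## References.

[Al] Alexandre, T.: Vanishing results for the coherent cohomology of automorphic vector bundles over the Siegel variety in positive characteristic. arXiv:2202.06691.

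[AnGo] Andreatta, F., Goren, E. Z.: Hilbert modular forms: mod $p$ and $p$-adic aspects. *Mem. Amer. Math. Soc.* 173 (2005), no. 819.

[BBM] Berthelot, P., Breen, L., Messing, W.: *Théorie de Dieudonné cristalline II.* Lecture Notes in Math. 930, Springer, 1982.

[Ch] Chai, C.-L.: Arithmetic minimal compactification of the Hilbert–Blumenthal moduli spaces. *Ann. of Math.* 131 (1990), 541–554.

[DeIl] Deligne, P., Illusie, L.: Relèvements modulo $p^2$ et décomposition du complexe de de Rham. *Invent. Math.* 89 (1987), 247–270.

[DePa] Deligne, P., Pappas, G.: Singularités des espaces de modules de Hilbert, en les caractéristiques divisant le discriminant. *Compositio Math.* 90 (1994), 59–79.

[DeSe] Deligne, P., Serre, J.-P.: Formes modulaires de poids 1. *Ann. Sci. École Norm. Sup.* 7 (1974), 507–530.

[Dem] Demazure, M.: A very simple proof of Bott's theorem. *Invent. Math.* 33 (1976), 271–272.

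[DiKa] Diamond, F., Kassaei, P. L.: The cone of minimal weights for mod $p$ Hilbert modular forms. arXiv:2004.13227.

[DiSa] Diamond, F., Sasaki, S.: A Serre weight conjecture for geometric Hilbert modular forms in characteristic $p$. *J. Eur. Math. Soc.* 25 (2023), 3453–3536.

[DiWi] Dimitrov, M., Wiese, G.: Unramifiedness of Galois representations attached to weight one Hilbert modular eigenforms mod $p$. arXiv:1508.07722.

[EsVi] Esnault, H., Viehweg, E.: *Lectures on vanishing theorems.* DMV Seminar 20, Birkhäuser, 1992.

[FaCh] Faltings, G., Chai, C.-L.: *Degeneration of abelian varieties.* Springer, 1990.

[Fu] Fujita, T.: Vanishing theorems for semipositive line bundles. In *Algebraic geometry (Tokyo/Kyoto, 1982)*, Lecture Notes in Math. 1016, Springer, 1983, 519–528.

[Ha] Hara, N.: A characterization of rational singularities in terms of injectivity of Frobenius maps. *Amer. J. Math.* 120 (1998), 981–996.

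[Ka] Katz, N. M.: $p$-adic properties of modular schemes and modular forms. In *Modular functions of one variable III*, Lecture Notes in Math. 350, Springer, 1973, 69–190.

[LaSu1] Lan, K.-W., Suh, J.: Liftability of mod $p$ cusp forms of parallel weights. *Int. Math. Res. Not.* 2011, 1870–1879.

[LaSu2] Lan, K.-W., Suh, J.: Vanishing theorems for torsion automorphic sheaves on general PEL-type Shimura varieties. *Adv. Math.* 242 (2013), 228–286.

[PaRa] Pappas, G., Rapoport, M.: Local models in the ramified case II. Splitting models. *Duke Math. J.* 127 (2005), 193–250.

[Ra] Rapoport, M.: Compactifications de l'espace de modules de Hilbert–Blumenthal. *Compositio Math.* 36 (1978), 255–335.

[ReXi] Reduzzi, D. A., Xiao, L.: Partial Hasse invariants on splitting models of Hilbert modular varieties. *Ann. Sci. École Norm. Sup.* 50 (2017), 579–607.

[Se] Serre, J.-P.: *Trees.* Springer, 1980.

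[Sh] Shimizu, H.: On discontinuous groups operating on the product of the upper half planes. *Ann. of Math.* 77 (1963), 33–71.

[TiXi] Tian, Y., Xiao, L.: On Goren–Oort stratification for quaternionic Shimura varieties. *Compositio Math.* 152 (2016), 2134–2220.

[YaD] Yang, D.: Ampleness of automorphic line bundles on $U(2)$ Shimura varieties. arXiv:2309.00286.

[YaS] Yang, S.: On the geometric Serre weight conjecture for Hilbert modular forms. arXiv:2501.13585.
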